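\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathabx}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\s}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\q}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bd}{\mathbf d}
\newcommand{\HMR}{\mathit{HMR}}
\newcommand{\SWF}{\mathit{SWF}_{\Z_2}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\gr}{\mathrm{gr}}

\title{A short proof that the two real Seiberg--Witten Floer homologies agree}
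\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiao proved that Li's real monopole Floer homology of a real rational homology sphere is the Borel homology of the real Seiberg--Witten Floer homotopy type of Konno, Miyazawa and Taniguchi. We give a short proof, including the module structure and the absolute grading, that does not rely on the Lidman--Manolescu comparison. Both theories are computed by one finite complex of $\F_2[\Z_2]$-modules, which is defined without blowing up.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Seiberg--Witten Floer homology of a rational homology three-sphere has two standard constructions. Kronheimer and Mrowka \cite{KM} perturb the equations, blow up the reducibles and count trajectories. Manolescu \cite{Man} truncates the equations to finite dimensions and takes a Conley index. The monograph of Lidman and Manolescu \cite{LM} shows that the results agree.

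Both constructions have versions for a manifold with an involution. They are Li's real monopole Floer homology \cite{Li} and the real Floer homotopy type of Konno, Miyazawa and Taniguchi \cite{KMT}. Their equivalence was conjectured in \cite{KMT} and proved by Xiao. This paper gives a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{Xiao}}]\label{thm:main}
Let $\iota$ be a real structure on a rational homology three-sphere $Y$, and let $\s$ be a compatible real $\mathrm{spin}^c$ structure. Then
\[\widecheck{\HMR}_*(Y,\iota,\s)\cong\widetilde H^{\Z_2}_*(\SWF(Y,\iota,\s);\F)\]
as relatively graded $\F[v]$-modules. If $(Y,\iota,\s)$ bounds a real $\mathrm{spin}^c$ four-manifold, so that the left side is absolutely graded, the isomorphism preserves the absolute grading.
\end{thm}

The proof in \cite{Xiao}, the only earlier one we know, adapts \cite{LM} chapter by chapter. It matches trajectories of the truncated and untruncated flows \emph{in the blow-up}, one range of degrees at a time. This needs a Lyapunov function and a transversality theorem for the truncated flow, diffeomorphisms between path spaces, decay estimates uniform in the truncation, a second matching for the moduli spaces that define $v$, and connectivity estimates for Conley indices. We need none of these.

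The main idea is to remove the blow-up by algebra \emph{before} truncating. In the real theory the gauge group that remains on the Coulomb slice is finite. For a small admissible perturbation, the flow on the slice itself turns out to be Morse--Smale, with a single reducible stationary point $\theta$. Its Floer complex $\CF$ is a finite complex over $\F[\Z_2]$, free except for the generator $\theta$. Up to a shift of degree, we construct equivariant quasi-isomorphisms
\[P\ \xrightarrow{\ \simeq\ }\ \CF\ \cong\ \CF^\lambda\ \simeq\ \widetilde C_*(I^\lambda).\]
Here $P$ is Li's complex lifted to the double cover, $\CF^\lambda$ is the Morse complex of the truncated flow, and $I^\lambda$ is its Conley index. The first map is the blow-down. It is a quasi-isomorphism because the generators over $\theta$ form the standard free resolution of $\F$. The middle isomorphism involves only finitely many trajectories in a vector space, and follows from the inverse function theorem on the space of all bounded paths. The last step is classical. One value of $\lambda$ serves in all degrees, and the $v$-action is determined by the $\Z_2$-action on chains.

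\begin{remark}
From \cite{Xiao} and \cite{LM} we quote only definitions. We do share their plan of working in Coulomb gauge and matching trajectories, and our two grading computations are condensed forms of arguments in \cite[Chapters 5 and 9]{LM}. Real Floer complexes without blow-up appear in Li's framed theory \cite{LiF}, where their agreement with the mapping cone of $v$ is stated as an expectation. For chain complexes over the group ring in equivariant Morse and Floer theory, see \cite{BL,HLS}. Large \cite{Large} compares the blow-up and Borel models in Lagrangian Floer theory. Working with bounded paths, as in \cite{Palmer}, and the persistence of Morse--Smale systems, as in \cite{BCCP}, are familiar in dynamics. Lemma \ref{lem:bound} adapts the usual maximum principle for monopoles, and Lemma \ref{lem:lift} uses the method of Agmon and Nirenberg \cite{AN}.
\end{remark}

\subsection{Convention}
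Coefficients lie in $\F=\F_2$. A real structure is an orientation-preserving involution whose fixed set is non-empty and one-dimensional. All configurations and gauge transformations are real, so we omit the superscript $I$ of \cite{Xiao}. A vector field $X$ generates the flow $\dot\gamma+X(\gamma)=0$, and $\cD$ denotes a derivative. An operator is \emph{hyperbolic} if its spectrum misses $i\R$.

\subsection{Organization}
Section \ref{sec:review} states the definitions and foundational results that we use. Section \ref{sec:slice} constructs the map $P\to\CF$, and Section \ref{sec:approx} identifies $\CF$ with $\CF^\lambda$. Section \ref{sec:equiv} completes the proof.

\section{Review}\label{sec:review}

\subsection{Borel homology and Morse complexes}\label{sub:borel}
Write $\cR=\F[\Z_2]=\F[\nu]/(\nu^2)$, where $\nu$ is the sum of the two group elements. A bounded below complex $K$ of $\cR$-modules has a \emph{free resolution}, meaning a quasi-isomorphism $P\to K$ from a bounded below complex of free modules. Put $H_*^{\Z_2}(K)=H_*(P/\nu P)$, and let $v$ act as the connecting map of
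\begin{equation}\label{eq:gysin}
0\to P/\nu P\xrightarrow{\ \nu\ }P\to P/\nu P\to0.
\end{equation}
Free resolutions are unique up to chain homotopy equivalence, so this $\F[v]$-module depends only on the quasi-isomorphism type of $K$. If $K=\widetilde C_*(I)$ is the reduced singular complex of a based $\Z_2$-space, we may take $P=C_*(I\times S^\infty,*\times S^\infty)$. Then \eqref{eq:gysin} gives the Gysin sequence of a double cover, so $H^{\Z_2}_*(K)=\widetilde H^{\Z_2}_*(I)$ with its usual $v$-action.

\begin{prop}\label{prop:conley}
Let $\mathcal S$ be a $\Z_2$-invariant isolated invariant set of a smooth equivariant flow on a finite-dimensional representation. Suppose that $\mathcal S$ consists of finitely many hyperbolic stationary points and of trajectories between them that strictly lower the Morse index. Suppose also that those lowering it by one are transverse. Then the Morse complex of $\mathcal S$ is quasi-isomorphic over $\cR$ to the reduced singular complex of its equivariant Conley index.
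\end{prop}

\begin{proof}
Conley theory gives a filtration $N_{-1}\subset N_0\subset\dots\subset N_n$ in which $(N_n,N_{-1})$ is a regular index pair for $\mathcal S$ and $(N_j,N_{j-1})$ is one for the stationary points of index $j$ \cite{Conley,Fra}. The homology of $(N_j,N_{j-1})$ lies in degree $j$ and has these points as a canonical basis. The boundary maps of triples count trajectories \cite{McC,Sal}. The filtration can be made invariant. Take an invariant index pair \cite{Floer} and a Lyapunov function on its quotient that equals $-1$ at the base point and $j$ at the points of index $j$. Average this function over $\Z_2$ and use the sublevel sets at $j+\frac12$.

Let $K^{(j)}=C_*(N_j,N_{-1})$ and $K'_j=\{z\in K_j^{(j)}:\partial z\in K^{(j-1)}\}$. Then $K'$ is a subcomplex of $K^{(n)}$, and taking relative classes maps it to the Morse complex. Both maps are $\cR$-linear. The group $H_j(K')$ is the image of $H_j(K^{(j)})$ in $H_j(K^{(j+1)})$. As in the proof that cellular homology equals singular homology, this image maps isomorphically both to $H_j(K^{(n)})$ and to the Morse homology.
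\end{proof}

We also use the following fact \cite[Lemma 4.2]{Palmer}.
\begin{itemize}
\item[(ODE)] Let $A(t)$ be a path of matrices with hyperbolic limits $A(\pm\infty)$, which have $n_\pm$ eigenvalues of negative real part. Then $\partial_t+A\colon C^1_b\to C^0_b$ is Fredholm of index $n_--n_+$. For the linearization along a connecting trajectory, it is onto exactly when the trajectory is transverse.
\end{itemize}

\subsection{The real Seiberg--Witten homotopy type}
Fix an invariant metric and an invariant base connection with flat determinant. Let $D$ be its Dirac operator and $\tau$ the real structure on the spinor bundle $\mathbb S$. Put
\[\cC=\Omega^1(Y;i\R)^{-\iota^*}\oplus\Gamma(\mathbb S)^\tau,\qquad\g=\Omega^0(Y;i\R)^{-\iota^*},\qquad W=\{(a,\phi)\in\cC:d^*a=0\}.\]
Since $b_1(Y)=0$, the gauge group is $\{\pm1\}\times\exp\g$, where the sign is the value at any fixed point of $\iota$. The infinitesimal action is $\bd\xi=(-d\xi,\xi\phi)$. There are no nonzero constants in $\g$, so $\Delta$ is invertible on $\g$. The Coulomb projection
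\[\Pi(a,\phi)=(a-d\xi,e^\xi\phi),\qquad\xi=\Delta^{-1}d^*a,\]
identifies $\cC/\exp\g$ with $W$, and $\Z_2$ acts on $W$ by $\phi\mapsto-\phi$. At a point of $W$ the derivative of $\Pi$ is $\Pi_*(b,\psi)=(\pi b,\psi+(\Delta^{-1}d^*b)\phi)$, where $\pi$ is the projection onto $\ker d^*$.

The Chern--Simons--Dirac functional $\cL$ has gradient $\cX=(*da+\chi(\phi),D\phi+\rho(a)\phi)$, where $\chi(\phi)=\rho^{-1}(\phi\phi^*)_0$. The vector field $\Pi_*\cX$ on $W$ has linear part $l=*d\oplus D$. Fix $\epsilon>0$ such that $l$ has no eigenvalue in $(0,\epsilon]$, and write
\[L=l-\epsilon,\qquad\Pi_*\cX=L+c_0.\]
Let $W_j$ be the completion of $W$ in the Sobolev norm $\|x\|_j=\||L|^jx\|_{L^2}$. Fix $k\ge5$, and let $\B_R$ be the open ball of radius $R$ in $W_k$.

Let $p^\lambda$ be the orthogonal projection onto the span $W^\lambda$ of the eigenvectors of $l$ with eigenvalues in $(-\lambda,\lambda)$. Let $d_\lambda$ be the number of negative eigenvalues of $L$ on $W^\lambda$. For large $R$ and then large $\lambda$, the set $\overline\B_{2R}\cap W^\lambda$ is an isolating neighborhood for $L+p^\lambda c_0$. The spectrum $\SWF$ of \cite{KMT} is a formal desuspension of the resulting equivariant Conley index $I^\lambda$, and
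\begin{equation}\label{eq:swf}
\widetilde H_j^{\Z_2}(\SWF)=\widetilde H^{\Z_2}_{j+d_\lambda+n}(I^\lambda),\qquad n=\operatorname{ind}_{\mathbb C}D_Z^+-\tfrac18\bigl(c_1^2-\sigma(Z)\bigr).
\end{equation}
Here $Z$ is any $\mathrm{spin}^c$ four-manifold bounded by $Y$. The boundary condition for $D_Z^+$ counts $\ker D$ with the negative eigenspaces, as $d_\lambda$ does.

\subsection{Real monopole Floer homology}
A real cylinder function is a gauge-invariant function on $\cC$ whose restriction to $W$ has the form $h(\langle x,z_1\rangle,\dots,\langle x,z_q\rangle)$, with $z_i\in W$ and $h\in C_c^\infty(\R^q)$. Perturbations are taken from a large Banach space of sums $f=\sum t_if_i$, with norm $\|f\|=\sum C_i|t_i|$ \cite[\S6]{Li}, \cite[\S11.6]{KM}. The $f_i$ are a fixed sequence of cylinder functions, and the $C_i$ are any sufficiently large weights.

Write $\nabla f$ for the $L^2$ gradient of $f|_W$. We take $C_i$ to be at least the $C^i$ norm of $\nabla f_i\colon W_{-i}\to W_i$. Then, for every $j$, the map $\nabla f\colon W_{-j}\to W_j$ and each of its derivatives are bounded by a constant times $\|f\|$. Since $f=f\circ\Pi$, the gradient of $f$ on $\cC$ is given along $W$ by
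\begin{equation}\label{eq:q}
\q=(\q^0,\q^1)=(\Pi_*)^*\nabla f=\bigl(\nabla_af+d\Delta^{-1}(i\operatorname{Re}\langle i\phi,\nabla_\phi f\rangle),\ \nabla_\phi f\bigr).
\end{equation}
Put $\cL_f=\cL+f$ and $\cX_f=\cX+\q$.

The blow-up $\cC^\sigma$ consists of triples $(a,s,u)$ with $s\ge0$ and $\|u\|_{L^2}=1$. It maps to $\cC$ by $(a,s,u)\mapsto(a,su)$, and $\cX_f$ and $\bd$ lift to $\cX^\sigma_f$ and $\bd^\sigma$. For paths $\Gamma$ in $\cC^\sigma$ and $\alpha$ in $\g$, the Seiberg--Witten equation on $\R\times Y$ is
\[\cF(\Gamma,\alpha)=\dot\Gamma+\bd^\sigma\alpha+\cX_f^\sigma(\Gamma)=0.\]
The moduli space $M(\fa,\fb)$ consists of gauge classes of smooth solutions whose translates converge to the stationary points $\fa$ and $\fb$ at the two ends. We need the following parts of Li's construction, which follows \cite[\S\S12--15, 22--25]{KM}.

\begin{itemize}
\item[(F1)] There are admissible $f$ of arbitrarily small norm, and $\widecheck{\HMR}$ can be computed with any admissible $f$ \cite[\S7.4, Theorem 8.24, \S13]{Li}. In the remaining items $f$ is admissible.

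\item[(F2)] The stationary points of $\cX_f^\sigma$ are of two kinds. The first are the irreducible critical points of $\cL_f$. The second are the $(a,0,u)$ such that $(a,0)$ is critical and $u$ is an eigenvector of the self-adjoint operator $D+\rho(a)+\nabla^2_\phi f(a,0)$. This operator has simple, nonzero eigenvalues \cite[Proposition 7.3]{Li}. Positive eigenvalues give boundary-stable points and negative ones give boundary-unstable points.

\item[(F3)] At a stationary point $\fa=(a,s,u)$, identify a tangent vector $(b,r,\psi)$, $\psi\perp u$, with $(b,\psi+ru)\in\cC$. The extended Hessian
\[\widehat H_\fa=\begin{pmatrix}\cD\cX_f^\sigma&\bd^\sigma\\ \bd^{\sigma,\dagger}&0\end{pmatrix},\qquad\bd^{\sigma,\dagger}(b,r,\psi)=-d^*b+is^2\operatorname{Re}\langle iu,\psi\rangle,\]
is then a hyperbolic operator on $\cC\oplus\g$. The relative grading $\gr(\fa,\fb)$ is the spectral flow from $\widehat H_\fa$ to $\widehat H_\fb$ \cite[\S7.3, Proposition 8.13]{Li}. (The mean value term in the usual formula for $\bd^{\sigma,\dagger}$ vanishes on real spinors.)

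\item[(F4)] An irreducible element of $M(\fa,\fb)$ has a representative that differs from $\fa$ and $\fb$ on the ends by $L^2_{k+3}$ terms. At this representative $\cD\cF\colon L^2_{k+3}\to L^2_{k+2}$ is onto, and $M(\fa,\fb)$ has dimension $\gr(\fa,\fb)$. A one-dimensional moduli space is a finite union of translation orbits \cite[\S\S8--9]{Li}.
\end{itemize}

Let $C^o,C^s,C^u$ be spanned by the gauge classes of irreducible, boundary-stable and boundary-unstable points. Then $\widecheck{\HMR}$ is the homology of $C^o\oplus C^s$ with differential
\begin{equation}\label{eq:diff}
\check\partial=\begin{pmatrix}\partial^o_o&\partial^u_o\bar\partial^s_u\\ \partial^o_s&\bar\partial^s_s+\partial^u_s\bar\partial^s_u\end{pmatrix}.
\end{equation}
The maps $\partial$ and $\bar\partial$ count translation orbits in one-dimensional moduli spaces of irreducible and reducible solutions, respectively. Superscripts indicate the source.

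Evaluation of gauge transformations at a fixed point defines a real line bundle. Counting the zeros of a generic section on the same one-dimensional moduli spaces gives maps $m$ and $\bar m$. The action of $v$ is induced by
\begin{equation}\label{eq:m}
\check m=\begin{pmatrix}m^o_o&m^u_o\bar\partial^s_u+\partial^u_o\bar m^s_u\\ m^o_s&\bar m^s_s+m^u_s\bar\partial^s_u+\partial^u_s\bar m^s_u\end{pmatrix}.
\end{equation}

Finally, if $Z$ is a real $\mathrm{spin}^c$ four-manifold bounded by $(Y,\iota,\s)$, the absolute grading is defined in \cite{Xiao} by
\begin{equation}\label{eq:grQ}
\gr^{\mathbb Q}(\fa)=-\gr(Z,\fa)+\tfrac18\bigl(c_1^2-\sigma(Z)\bigr)+\iota^R(Z),\qquad\iota^R=b^1_{-\iota^*}-b^+_{-\iota^*}-b^0_{-\iota^*}.
\end{equation}
Here $\gr(Z,\fa)$ is the formal dimension of the moduli space on $Z$ with limit $\fa$. It is the index of the real part of $(d^*\oplus d^+)\oplus D_Z^+$, with the spectral boundary condition defined by $\widehat H_\fa$ \cite[\S24]{KM}, \cite[\S12]{Li}.

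\section{Real monopole Floer homology in the Coulomb slice}\label{sec:slice}

\subsection{Choice of perturbation}
On $W$ put $X_f=\Pi_*\cX_f=L+c_f$. Thus $X_f=\cX_f+\bd\alpha$ with $\alpha=\Delta^{-1}d^*(\chi(\phi)+\q^0)$, and explicitly
\begin{equation}\label{eq:X}
X_f=\bigl(*da+\pi\chi(\phi)+\nabla_af,\ D\phi+\rho(a)\phi+\alpha\phi+\nabla_\phi f\bigr).
\end{equation}
By Sobolev multiplication, $c_f\colon W_j\to W_j$ is smooth for $j\ge2$, and it and its derivatives are bounded on bounded sets. For $0\le i\le j$, the operator $\cD c_f(x)$ is bounded on $W_i$, and is Lipschitz in $x$ on bounded subsets of $W_j$.

Let $E_j$ be the space of bounded continuous paths $\R\to W_j$ with the supremum norm, and put $E=E_k$. From now on a \emph{trajectory} is a solution of the flow equation that lies in $E$. For $\eta\in E_j$, the equation $\dot w+Lw=\eta$ has the unique bounded solution
\[G\eta(t)=\int_{-\infty}^te^{-(t-t')L}\eta_+(t')\,dt'-\int_t^\infty e^{-(t-t')L}\eta_-(t')\,dt',\]
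where $\eta_\pm$ are the components in the positive and negative spectral subspaces of $L$. As a map $W_j\to W_{j+1/2}$, the kernel has norm $O(|t|^{-1/2}e^{-\delta|t|})$ for some $\delta>0$. On $\ker p^\lambda\subset W_j$ it has norm at most $e^{-(\lambda-\epsilon)|t|}$. Therefore
\begin{equation}\label{eq:G}
G\colon E_j\to E_{j+1/2}\text{ is bounded},\qquad\|(1-p^\lambda)G\|_{E_j\to E_j}\le\frac2{\lambda-\epsilon}.
\end{equation}
With $p^\infty=1$, the trajectories of $L+p^\lambda c_f$ are the solutions of $\gamma=-p^\lambda Gc_f(\gamma)$. Iterating \eqref{eq:G}, differentiating the flow equation and applying the Arzel\`a--Ascoli theorem gives the following.

\begin{lem}\label{lem:compact}
Fix $f$ and a ball in $W_k$. The trajectories of $L+p^\lambda c_{rf}$ in this ball, and their time derivatives of each order, are bounded in every $E_j$, uniformly in $\lambda\le\infty$ and $r\in[0,1]$. A sequence of them with $\lambda_n\to\infty$ and $r_n\to r$ has a subsequence that converges in $W_k$, uniformly on compact intervals, to a trajectory of $X_{rf}$.\qed
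\end{lem}

\begin{lem}\label{lem:bound}
There is an $R$ such that, for all sufficiently small $\|f\|$, every trajectory of $X_f$ lies in $\B_R$.
\end{lem}

\begin{proof}
Let $\gamma=(a,\phi)$ be a trajectory and put $S=1+\sup_{\R\times Y}|\phi|$. The constants $C$ below are independent of $\gamma$ and of $f$, for $\|f\|\le1$.

By \eqref{eq:X}, $\dot a+*da$ is bounded in $L^5(Y)$ by $CS^2$. Since $*d$ is invertible on coclosed forms, $\|a(t)\|_0\le CS^2$. The interior $L^5_1$ estimate for $d^*\oplus d^+$ on the cylinder then gives $|a|\le CS^2$. Elliptic estimates on $Y$ give $|\q^0|\le CS$ and $|\alpha|\le CS^2$. Hence $\|\dot\gamma\|_{-1}\le CS^3$. For the connection $\mathbf A$ on the cylinder defined by $a+\alpha\,dt$, the spinor $\q^1=\nabla_\phi f(\gamma)$ therefore satisfies $|\nabla_{\mathbf A}\q^1|\le C\|f\|S^3$.

The pair $(\mathbf A,\phi)$ solves the four-dimensional Seiberg--Witten equations with error $\q$. The Weitzenb\"ock formula gives
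\[\Delta|\phi|^2+|\phi|^4\le C(1+|\q^0|)|\phi|^2+C|\phi|\,|\nabla_{\mathbf A}\q^1|\le CS^3+C\|f\|S^4.\]
Evaluate this at a maximum of $|\phi|^2-\delta t^2$ and let $\delta\to0$. We get $(S-1)^4\le CS^3+C\|f\|S^4$, which bounds $S$ when $\|f\|$ is small.

Now $a$, $\phi$ and $\alpha$ are uniformly bounded. The product estimate $\|gh\|_j\le C(\|g\|_{L^\infty}\|h\|_j+\|h\|_{L^\infty}\|g\|_j)$ gives $\|c_f(\gamma)\|_j\le C(1+\|\gamma\|_j)$ for $0\le j\le k$. Applying \eqref{eq:G} $2k$ times bounds $\gamma$ in $E_k$.
\end{proof}

Reducible stationary points solve $a=-(*d)^{-1}\nabla_af(a,0)$, and the right side is a contraction when $\|f\|$ is small. Using (F1), we fix an admissible $f$ so small that there is exactly one such point $\theta=(a_\theta,0)$ and Lemma \ref{lem:bound} applies to $rf$ for all $r\in[0,1]$. We write $X=X_f$ and $c=c_f$.

The spinor component $X^1$ of $X=(X^0,X^1)$ vanishes when $\phi=0$, so
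\[X^1(a,\phi)=D_{(a,\phi)}\phi,\qquad D_{(a,\phi)}=\int_0^1\partial_\phi X^1(a,r\phi)\,dr.\]
The operator $D_\theta$ is the one in (F2). Label its eigenvalues $\dots<\kappa_{-1}<0<\kappa_0<\kappa_1<\cdots$ and choose unit eigenvectors $u_j$. On the blow-up $W^\sigma=\cC^\sigma/\exp\g$, the field $\cX_f^\sigma$ induces the continuous extension of $X$, namely
\begin{equation}\label{eq:Xsigma}
X^\sigma(a,s,u)=\bigl(X^0(a,su),\ \kappa s,\ (D_{(a,su)}-\kappa)u\bigr),\qquad\kappa=\langle D_{(a,su)}u,u\rangle.
\end{equation}
Its stationary points are the irreducible stationary points of $X$ and the points $\theta_j^\pm=(a_\theta,0,\pm u_j)$. The group $\Z_2$ permutes them freely, and the orbits are Li's generators.

\subsection{Hessians and gradings}
Let $A=L+B$ be hyperbolic, with $B$ bounded on $W_j$ for $0\le j\le k$. Define $\mu(A)$ to be the spectral flow from $A$ to $L$, that is, the net number of eigenvalues whose real part goes from negative to positive. Operators of the form $L+B$ make up an affine space, so the path does not matter.

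On $\cC\oplus\g=W\oplus(d\g\oplus\g)$ we use the reference operator $\widehat L=L\oplus J_0$, where
\[J_h(-d\xi,\beta)=(-d\beta,(\Delta+h)\xi)\]
for an invariant function $h\ge0$. The square of an eigenvalue of $J_h$ is an eigenvalue of $\Delta+h>0$, so $J_h$ is hyperbolic. Stationary points are smooth, so $\widehat H_\fa-\widehat L$ is bounded on each Sobolev space. Let $\mu(\fa)$ be the spectral flow from $\widehat H_\fa$ to $\widehat L$. By (F3), $\gr(\fa,\fb)=\mu(\fa)-\mu(\fb)$.

\begin{lem}\label{lem:grading}
Every stationary point $x$ of $X$ is hyperbolic. If $x$ is irreducible, then $\mu(x)=\mu(\cD X(x))$. If we set $\mu(\theta)=\mu(\cD X(\theta))$, then
\[\mu(\theta_j^\pm)=\begin{cases}\mu(\theta)+j,&j\ge0,\\ \mu(\theta)+j+1,&j<0.\end{cases}\]
\end{lem}

\begin{proof}
Let $\fa=(a,s,u)\in W^\sigma$ be stationary. Define $N$ to vanish on $W\oplus\g$ and to send $-d\xi\in d\g$ to $(0,\xi u)\in W$. Then $N$ has order $-1$ and $N^2=0$. The map $1+N$ sends $-d\xi$ to $\bd^\sigma\xi$, and the $W$-component of $1-N$ is the derivative of the Coulomb projection. We have $\cD\cX_f^\sigma\circ\bd^\sigma=0$ by gauge invariance, and $\bd^{\sigma,\dagger}\bd^\sigma=\Delta+h$ with $h=s^2|u|^2$. Hence
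\[(1-N)\widehat H_\fa(1+N)=\begin{pmatrix}\cD X^\sigma(\fa)&0\\ *&J_h\end{pmatrix},\]
where $*$ is bounded. In particular $\cD X^\sigma(\fa)$ is hyperbolic. Conjugate $\widehat H_\fa$ by $1+tN$ for $0\le t\le1$, and then scale $*$ and $h$ to zero. This is a path of hyperbolic operators, so $\mu(\fa)=\mu(\cD X^\sigma(\fa))$.

If $s>0$, the map $(b,\psi+ru)\mapsto(b,s\psi+ru)$ conjugates $\cD X^\sigma(\fa)$ to $\cD X(a,su)$. Moving $s$ to $1$ in this formula joins the map to the identity through isomorphisms that commute with $L$ up to bounded operators. So there is no spectral flow.

At $\theta$ we have $\cD X(\theta)=H\oplus D_\theta$, with $H$ acting on forms. By \eqref{eq:Xsigma}, $\cD X^\sigma(\theta_j^\pm)$ is triangular. Its diagonal blocks are $H$, the scalar $\kappa_j$ on $\R u_j$, and $D_\theta-\kappa_j$ on $u_j^\perp$. Thus $H$ is hyperbolic. The negative spinor directions are the $u_i$ with $i<j$, together with $u_j$ if $j<0$. For $D_\theta$ they are the $u_i$ with $i<0$. The formula follows.
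\end{proof}

\subsection{Trajectories}
The stationary points of $X$ are isolated, so by Lemmas \ref{lem:compact} and \ref{lem:bound} there are finitely many. Since $\cX_f\perp\bd\alpha$, we have $\frac d{dt}\cL_f(\gamma)=-\|\cX_f(\gamma)\|_0^2$ along a trajectory. By Lemma \ref{lem:compact}, every trajectory therefore converges to a stationary point at each end. The two limits differ unless the trajectory is constant. In particular, $\theta$ is the only reducible trajectory.

Let $\varpi(a,s,u)=\Pi(a,su)$. Gauge invariance gives, for all $\Gamma$ and $\alpha$,
\begin{equation}\label{eq:intertwine}
\varpi_*\cF(\Gamma,\alpha)=\tfrac d{dt}\varpi(\Gamma)+X(\varpi(\Gamma)).
\end{equation}
So elements of Li's moduli spaces project to trajectories of $X$. Each solution of $\cF=0$ is moved into $W^\sigma$ by a unique path in $\exp\g$, and then $\alpha$ is determined by $\Gamma$. The moduli spaces are thus the $\Z_2$-quotients of the spaces of flow lines of $X^\sigma$ between stationary points. The next lemma shows that every trajectory of $X$ arises in this way.

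\begin{lem}\label{lem:lift}
A nonconstant trajectory $\gamma=(a,\phi)$ of $X$ is irreducible at all times, and its lift to $W^\sigma$ converges smoothly to a stationary point at each end. A limit $\theta$ lifts to some $\theta_j^\pm$, with $j\ge0$ at $+\infty$ and $j<0$ at $-\infty$.
\end{lem}

\begin{proof}
Write $\dot\phi+D_\theta\phi=B(t)\phi$, where $B(t)=D_\theta-D_{\gamma(t)}$. These operators are uniformly bounded on each Sobolev space, and on $L^2$ we have $\|B(t)\|\le C\|\gamma(t)-\theta\|_k$. Where $\phi\ne0$, put $s=\|\phi\|_0$, $u=\phi/s$ and $\Lambda=\langle D_\theta u,u\rangle$. Then
\begin{gather}
\tfrac d{dt}\log s=-\Lambda+\langle Bu,u\rangle,\qquad\dot u=-(D_\theta-\Lambda)u+Bu-\langle Bu,u\rangle u,\label{eq:polar}\\
\dot\Lambda=2\langle(D_\theta-\Lambda)u,\dot u\rangle\le-\|(D_\theta-\Lambda)u\|_0^2+\|B\|^2.\label{eq:AN}
\end{gather}
Start at a time when $\phi\ne0$. By \eqref{eq:AN}, $\Lambda$ stays bounded above for finite forward time and bounded below for finite backward time. By \eqref{eq:polar}, $s$ never reaches zero.

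Suppose that $\gamma\to\theta$ as $t\to+\infty$. Since $\cD X(\theta)\colon W_1\to W_0$ is invertible, for large $t$ we have
\[\cL_f(\gamma)-\cL_f(\theta)\le C\|\gamma-\theta\|_1^2\le C'\|\cX_f(\gamma)\|_0^2=-C'\tfrac d{dt}\cL_f(\gamma).\]
So $\int_t^\infty\|\gamma-\theta\|_1^2$ decays exponentially. Interpolation with the bounds of Lemma \ref{lem:compact} gives $\|\gamma-\theta\|_k^2\le C\|\gamma-\theta\|_1$, and hence $\int_0^\infty\|B\|^2<\infty$. By \eqref{eq:AN}, $\Lambda$ has a limit $\kappa\in[-\infty,\infty)$, and $\kappa\ge0$ because $s\to0$. It also follows that $\int_0^\infty\|(D_\theta-\Lambda)u\|_0^2<\infty$.

The other end of $\gamma$ is irreducible, so $\Lambda$ is bounded on $\R$. Since $u\in E_0$, \eqref{eq:polar} and \eqref{eq:G} show that $u$ and its time derivatives lie in every $E_j$. The last integrand is therefore uniformly continuous, so $(D_\theta-\kappa)u\to0$. As the spectrum is simple, $\kappa=\kappa_j$ for some $j\ge0$ and $u\to\pm u_j$ in $L^2$. By interpolation the convergence is smooth. The case $t\to-\infty$ is symmetric.
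\end{proof}

\begin{prop}\label{prop:MS}
A nonconstant trajectory $\gamma$ of $X$ from $x$ to $y$ satisfies $\mu(x)>\mu(y)$. If $\mu(x)-\mu(y)=1$, then:
\begin{enumerate}
\item a limit $y=\theta$ lifts to $\theta_0^\pm$, and a limit $x=\theta$ lifts to $\theta_{-1}^\pm$;
\item there are finitely many trajectories from $x$ to $y$, up to translation;
\item for each $\eta\in C_c^\infty(\R;W)$, the equation $\dot w+\cD X(\gamma)w=\eta$ has a solution $w\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\fa$ and $\fb$ be the limits of the lift of $\gamma$. By Lemmas \ref{lem:grading} and \ref{lem:lift} and (F4),
\[\mu(x)\ge\mu(\fa)>\mu(\fb)\ge\mu(y).\]
If $\mu(x)-\mu(y)=1$, the outer inequalities are equalities. This gives (1), and (2) follows from (F4).

For (3), take the representative $(\Gamma,\alpha)$ in (F4), with $\varpi(\Gamma)=\gamma$. Since $s>0$ along $\Gamma$, we can write $\eta=\varpi_*\tilde\eta$ with $\tilde\eta$ compactly supported and of class $L^2_{k+2}$. Solve $\cD\cF(V,\beta)=\tilde\eta$ in $L^2_{k+3}$. Then $w=\varpi_*V$ lies in $E$ by the Sobolev embedding. Differentiating \eqref{eq:intertwine} at the zero $(\Gamma,\alpha)$ of $\cF$ shows that $w$ solves the equation.
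\end{proof}

\subsection{A finite model for $\widecheck{\HMR}$}
Let $\CF$ be the vector space spanned by the stationary points of $X$ in $W$, graded by $\mu$. Its differential counts, up to translation, the trajectories that lower $\mu$ by one. The $\Z_2$-action on $W$ makes this differential $\cR$-linear.

\begin{prop}\label{prop:blowdown}
$\CF$ is a chain complex, and $\widecheck{\HMR}_*(Y,\iota,\s)\cong H^{\Z_2}_*(\CF)$ as $\F[v]$-modules graded by $\mu$.
\end{prop}

\begin{proof}
Let $P$ be spanned by the irreducible and boundary-stable stationary points in $W^\sigma$. It is a free $\cR$-module, bounded below. Define $\partial_P$ by \eqref{eq:diff}, counting flow lines in $W^\sigma$ instead of $W^\sigma/\Z_2$.

The section that defines $v$ is an odd function on the double cover. As an $\cR$-basis, take the lift of each generator at which this function is positive. A flow line that starts at a basis point ends at a basis point exactly when the section has an even number of zeros along it. The nontrivial element of $\Z_2$ is $1+\nu$, so the lifts of $\partial$ and $\bar\partial$ are $\partial+\nu m$ and $\bar\partial+\nu\bar m$. Since $\nu^2=0$, comparing \eqref{eq:diff} with \eqref{eq:m} gives
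\begin{equation}\label{eq:cone}
\partial_P=\check\partial+\nu\check m.
\end{equation}
As $\check m$ is a chain map, $\partial_P^2=0$. The quotient $P/\nu P$ is Li's complex, and the connecting map of \eqref{eq:gysin} is induced by $\check m$. It remains to show that $P$ is a free resolution of $\CF$.

Every reducible flow line lies over $\theta$, so it is a normalized solution of $\dot\psi+D_\theta\psi=0$. Up to translation, the isolated ones come from $\pm e^{-\kappa_jt}u_j\pm e^{-\kappa_{j-1}t}u_{j-1}$, one for each pair of signs. Also $\partial^u_s=0$, since no nonconstant trajectory joins $\theta$ to itself. Thus
\[\partial_P\theta_j^\pm=\theta_{j-1}^++\theta_{j-1}^-\quad(j\ge1),\qquad\partial_P\theta_0^\pm=\partial^u_o(\theta_{-1}^++\theta_{-1}^-).\]
Define an $\cR$-linear surjection $P\to\CF$ by
\[x\mapsto x\quad(x\text{ irreducible}),\qquad\theta_0^\pm\mapsto\theta,\qquad\theta_j^\pm\mapsto0\quad(j\ge1).\]
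It commutes with the differentials on irreducible generators and on $\theta_0^\pm$ by Proposition \ref{prop:MS}(1). It does so on the other generators because $\theta_j^++\theta_j^-$ maps to zero. Hence $\CF$ is a complex. The kernel of the map is
\[\cdots\xrightarrow{\ \nu\ }\cR\,\theta_2^+\xrightarrow{\ \nu\ }\cR\,\theta_1^+\xrightarrow{\ \nu\ }\nu\cR\,\theta_0^+\to0,\]
which is exact. So the map is a quasi-isomorphism.
\end{proof}

\section{Comparing the finite and infinite dimensional Morse complexes}\label{sec:approx}

The trajectories of $X_\lambda=L+p^\lambda c$ are the zeros of
\[\Phi_\lambda\colon E\to E,\qquad\Phi_\lambda(\gamma)=\gamma+p^\lambda Gc(\gamma),\]
and they automatically lie in $W^\lambda$. By \eqref{eq:G}, $\Phi_\lambda\to\Phi_\infty$ in $C^1$, uniformly on bounded sets. No limits at $\pm\infty$ are prescribed in $E$, so it does not matter that the stationary points move with $\lambda$.

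\subsection{Linearized operators}

\begin{lem}\label{lem:const}
Let $x$ be a stationary point of $X$, and put $B=\cD c(x)$.
\begin{enumerate}
\item The operator $\cD\Phi_\infty(x)=1+GB$ is invertible on $E$.
\item Suppose $x_\lambda\to x$ in $W_k$. For large $\lambda$, the operator $L+p^\lambda\cD c(x_\lambda)$ on $W^\lambda$ is hyperbolic and has $\mu(x)+d_\lambda$ eigenvalues of negative real part.
\end{enumerate}
\end{lem}

\begin{proof}
On the complexification of $W_k$, the resolvents $Q_0=(i\omega+L)^{-1}$ and $Q=(i\omega+L+B)^{-1}$ exist for all real $\omega$ and are $O(|\omega|^{-1})$. The difference $Q_0-Q=Q_0BQ=QBQ_0$ and its $\omega$-derivatives are $O(\omega^{-2})$, so it is the Fourier transform of an integrable kernel. Hence $Q$ defines a bounded convolution operator $G'$ on $E$, with $G-G'=GBG'=G'BG$. Then $1-G'B$ is the inverse of $1+GB$.

For (2), put $B_\lambda=p^\lambda\cD c(x_\lambda)$. Since $\|Q_0(1-p^\lambda)\|\le1/(\lambda-\epsilon)$, we have $Q_0(B_\lambda-B)\to0$ uniformly in $\omega$. The inverse $1-QB$ of $1+Q_0B$ is uniformly bounded. So for large $\lambda$ the segment from $L+B$ to $L+B_\lambda$ consists of hyperbolic operators, and $\mu(L+B_\lambda)=\mu(x)$. The operators $L+tB_\lambda$ preserve $W^\lambda$ and induce $L$ on the quotient. Their spectral flow therefore takes place in $W^\lambda$, where $L$ has $d_\lambda$ negative eigenvalues.
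\end{proof}

\begin{lem}\label{lem:onto}
Let $\gamma$ be a trajectory of $X$ from $x$ to $y$, with $\mu(x)-\mu(y)=1$. Then $T=\cD\Phi_\infty(\gamma)$ is onto, with kernel $\R\dot\gamma$.
\end{lem}

\begin{proof}
Write $T=1+GB$, where $B(t)=\cD c(\gamma(t))$ has limits $B_\pm$ at $\pm\infty$. The operators $T_\pm=1+GB_\pm$ are invertible by Lemma \ref{lem:const}. Choose smooth functions $\beta_\pm(t)$ with $\beta_-+\beta_+=1$ and $\beta_\pm=1$ near $\pm\infty$. The identity $\beta G-G\beta=G\dot\beta G$ gives
\[T\sum_\pm\beta_\pm T_\pm^{-1}=1+K,\qquad K=\sum_\pm G\bigl(\beta_\pm(B-B_\pm)-\dot\beta_\pm GB_\pm\bigr)T_\pm^{-1}.\]
The factors $\beta_\pm(B-B_\pm)$ and $\dot\beta_\pm$ tend to zero at both ends. By \eqref{eq:G} and Arzel\`a--Ascoli, $K$ is compact and takes values in the subspace $E^\circ$ of paths that tend to zero at both ends. Hence $\operatorname{im}T$ is closed and $\operatorname{im}T+E^\circ=E$.

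For $z\in C_c^\infty(\R;W)$, Proposition \ref{prop:MS}(3) with $\eta=\dot z+Lz$ gives $z\in\operatorname{im}T$. Such $z$ are dense in $E^\circ$, so $T$ is onto.

The index is locally constant on semi-Fredholm operators, so $T$ has the same index as $T_\lambda=1+p^\lambda GB$ for large $\lambda$. On $C_b^1(\R;W^\lambda)$ we have $T_\lambda=G\circ(\partial_t+L+p^\lambda B)$, and $T_\lambda$ induces the identity on the quotient of $E$ by this subspace. By (ODE) and Lemma \ref{lem:const}(2), its index is $\mu(x)-\mu(y)=1$. Finally, $\dot\gamma$ is a nonzero element of $\ker T$.
\end{proof}

\subsection{Convergence of stationary points and trajectories}
Apply the inverse function theorem at the constant paths, using Lemma \ref{lem:const}(1). We obtain disjoint closed balls $U_x\subset\B_R$, centered at the stationary points of $X$, such that for all large $\lambda\le\infty$ exactly one trajectory of $X_\lambda$ stays in $U_x$. By translation invariance it is a constant $x_\lambda$, and $x_\lambda\to x$. By Lemma \ref{lem:const}(2), for finite $\lambda$ it is hyperbolic of Morse index $\mu(x)+d_\lambda$. A half-trajectory of $X_\lambda$ that stays in $U_x$ converges to $x_\lambda$, because its limit set is a union of trajectories in $U_x$.

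\begin{lem}\label{lem:broken}
Let $\lambda_n\to\infty$, and let $\gamma_n$ be a trajectory of $X_{\lambda_n}$ in $\overline\B_{2R}$ other than the constants just found. After passing to a subsequence, $\gamma_n$ runs from $x_{\lambda_n}$ to $y_{\lambda_n}$ for fixed $x,y$ with $\mu(x)>\mu(y)$. If $\mu(x)-\mu(y)=1$, then translates of $\gamma_n$ converge in $E$ to a trajectory of $X$ from $x$ to $y$.
\end{lem}

\begin{proof}
We pass to subsequences freely. No $\gamma_n$ stays in $\bigcup U_x$, so we may translate to put $\gamma_n(0)$ outside this set. By Lemma \ref{lem:compact}, $\gamma_n$ converges on compact intervals to a nonconstant trajectory $\gamma$ of $X$.

Let $z$ be the forward limit of $\gamma$, and choose $t_0$ so that $\gamma([t_0,\infty))$ lies in the interior of $U_z$. If $\gamma_n$ stays in $U_z$ after time $t_0$, it converges to $z_{\lambda_n}$. Otherwise let $t_n$ be the first time after $t_0$ at which $\gamma_n$ meets $\partial U_z$. Then $t_n\to\infty$, and $\gamma_n(t_n+\cdot)$ converges on compact intervals to a trajectory that lies in $U_z$ for $t\le0$ and meets $\partial U_z$ at $t=0$. This is a nonconstant trajectory starting at $z$, and we repeat the argument with it.

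By Proposition \ref{prop:MS} each step lowers $\mu$, so the process stops. Doing the same in backward time gives a chain of nonconstant trajectories from some $x$ to some $y$, and $\gamma_n$ runs from $x_{\lambda_n}$ to $y_{\lambda_n}$.

If $\mu(x)-\mu(y)=1$, the chain consists of $\gamma$ alone, so $\gamma_n([t_0,\infty))\subset U_y$. For any $t_n\to\infty$, every local limit of $\gamma_n(t_n+\cdot)$ is a trajectory of $X$ in $U_y$ and hence equals $y$. Thus $\gamma_n(t_n)-\gamma(t_n)\to0$. The same holds at $-\infty$, so the convergence is uniform on $\R$.
\end{proof}

\begin{prop}\label{prop:approx}
For large $\lambda$, the set $\overline\B_{2R}\cap W^\lambda$ is an isolating neighborhood for $X_\lambda$, with equivariant Conley index $I^\lambda$. Its maximal invariant set satisfies the hypotheses of Proposition \ref{prop:conley}. If $\CF^\lambda$ is its Morse complex, then $x\mapsto x_\lambda$ is an isomorphism of $\cR$-complexes $\CF_*\cong\CF^\lambda_{*+d_\lambda}$.
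\end{prop}

\begin{proof}
For large $\lambda$ and all $r\in[0,1]$, every trajectory of $L+p^\lambda c_{rf}$ in $\overline\B_{2R}$ lies in $\B_R$. Otherwise translation and Lemma \ref{lem:compact} would produce a trajectory contradicting Lemma \ref{lem:bound}. Continuation invariance of the equivariant Conley index gives the first claim.

By Lemma \ref{lem:broken}, for large $\lambda$ the invariant set consists of the points $x_\lambda$ and of trajectories between them that lower the index. The map $x\mapsto x_\lambda$ is equivariant by uniqueness. It remains to match the trajectories from $x$ to $y$ when $\mu(x)-\mu(y)=1$.

In each of the finitely many translation classes choose a trajectory $\gamma$ with $\dot\gamma(0)\ne0$. Put
\[E_\gamma=\{w\in E:\langle w(0)-\gamma(0),\dot\gamma(0)\rangle=0\}.\]
By Lemma \ref{lem:onto}, $\Phi_\infty|_{E_\gamma}$ has invertible derivative at $\gamma$. For large $\lambda$, the map $\Phi_\lambda$ therefore has a unique zero $\gamma_\lambda$ in a fixed neighborhood of $\gamma$ in $E_\gamma$, and $\gamma_\lambda\to\gamma$ in $E$. The ends of $\gamma_\lambda$ stay in $U_x$ and $U_y$, so it runs from $x_\lambda$ to $y_\lambda$. The operator $\cD\Phi_\lambda(\gamma_\lambda)$ is onto, so $\gamma_\lambda$ is transverse by (ODE).

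Distinct translation classes from $x$ to $y$ are a positive distance apart in $E$. Hence $\gamma\mapsto\gamma_\lambda$ is injective on classes for large $\lambda$. Suppose that it missed a trajectory $\gamma_n$ for a sequence $\lambda_n\to\infty$. By Lemma \ref{lem:broken} we may assume that $\gamma_n$ converges in $E$ to one of the chosen $\gamma$. By the intermediate value theorem, $\gamma_n(t_n+\cdot)\in E_\gamma$ for some $t_n\to0$. Uniqueness then gives $\gamma_n(t_n+\cdot)=\gamma_{\lambda_n}$ for large $n$, a contradiction.
\end{proof}

\section{The equivalence of the two theories}\label{sec:equiv}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix one large $\lambda$, and grade $\widecheck{\HMR}$ by $\mu$. Propositions \ref{prop:blowdown}, \ref{prop:approx} and \ref{prop:conley}, followed by \eqref{eq:swf}, give isomorphisms of $\F[v]$-modules
\[\widecheck{\HMR}_*\cong H^{\Z_2}_*(\CF)\cong H^{\Z_2}_{*+d_\lambda}(\CF^\lambda)\cong\widetilde H^{\Z_2}_{*+d_\lambda}(I^\lambda)=\widetilde H^{\Z_2}_{*-n}(\SWF).\]
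This proves the relatively graded statement.

Now let $Z$ be a real $\mathrm{spin}^c$ four-manifold bounded by $(Y,\iota,\s)$. We must show that $\gr^{\mathbb Q}=\mu-n$. Consider the real part of $(d^*\oplus d^+)\oplus D_Z^+$, with the spectral boundary condition defined by $\widehat L$. The form part has index $\iota^R(Z)$, by the Hodge-theoretic description of its kernel and cokernel \cite{APS}. The spinor part has index $\operatorname{ind}_{\mathbb C}D_Z^+$, because the real structure is antilinear. Replacing $\widehat L$ by $\widehat H_\fa$ in the boundary condition adds to the index the spectral flow from $\widehat L$ to $\widehat H_\fa$, which is $-\mu(\fa)$. Hence
\[\gr(Z,\fa)=\iota^R(Z)+\operatorname{ind}_{\mathbb C}D_Z^+-\mu(\fa).\]
Substituting in \eqref{eq:grQ} gives $\gr^{\mathbb Q}(\fa)=\mu(\fa)-n$.
\end{proof}

\subsection{Other versions}
The companion statements in \cite{Xiao} follow from the same complex.

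\begin{remark}
By \eqref{eq:cone}, $P$ is the mapping cone of $\check m$, so $\widetilde{\HMR}_*\cong H_*(\CF)\cong\widetilde H_{*-n}(\SWF)$.

Let $\widehat P$ be the lift to $W^\sigma$ of Li's ``from'' complex $C^o\oplus C^u$. Its differential is $\partial^o_o+\bar\partial^s_u\partial^o_s$ on $C^o$ and $\partial^u_o+\bar\partial^u_u$ on $C^u$. Map $\CF$ to $\widehat P$ by fixing the irreducibles and sending $\theta$ to $\theta_{-1}^++\theta_{-1}^-$. By Proposition \ref{prop:MS}(1) this is a chain map, and its cokernel is the exact complex $0\to\cR/\nu\to\cR\to\cR\to\cdots$. Since $\cR$ is self-injective, $\widehat P$ is an injective resolution of $\CF$. Its invariant part $\nu\widehat P\cong\widehat P/\nu\widehat P$ therefore computes both the coBorel homology of $\SWF$ and $\widehat{\HMR}$.

Finally, $\overline{\HMR}\cong\F[v,v^{-1}]$, since $\bar\partial\theta_j^+=\nu\theta_{j-1}^+$ for all $j$. The Tate homology of $\CF$ is the same module, because free summands do not contribute to it.
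\end{remark}

\begin{remark}
We used $b_1(Y)=0$ only to know three things: there are no real harmonic one-forms, the gauge group has two components, and there is an invariant connection with flat determinant. All three hold whenever $H^1(Y;\Z)^{-\iota^*}=0$. The proof therefore also gives the relatively graded isomorphism in that generality, as in \cite{Xiao}.
\end{remark}

\end{document}
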